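\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\renewcommand{\thedefinition}{\arabic{section}.\arabic{definition}}
\renewcommand{\theexample}{\arabic{section}.\arabic{example}}
\newcommand{\stitle}[1]{\vspace{1ex}\noindent{\bf #1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\plog}{\operatorname{polylog}}
\newcommand{\LOW}{\textsc{low}}
\newcommand{\HIGH}{\textsc{high}}
\newcommand{\vr}[1]{\mathsf{#1}}

\title{Tight Lower Bounds for Core Maintenance in Near-Linear Space
without Fine-Grained Conjectures}
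\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The core numbers of a graph with $m$ edges can be computed in linear
time. Core maintenance asks whether one can do much better than
recomputation when an edge is inserted or deleted. The known tight
lower bounds rest on the Strong Exponential Time Hypothesis, whose
refutation has recently been announced, or on the Orthogonal Vectors
conjecture. In this paper, we prove a tight lower bound for
algorithms with near-linear space from assumptions as weak as the
randomized form of $\mathrm{FPT}\ne\mathrm{W}[1]$. Our main result is
that any polynomial saving over recomputation amplifies itself.
Suppose that core numbers can be maintained in $m\plog m$ space, with
$O(m^a)$ initialization time and $O(m^{1-\varepsilon})$ amortized time
per update and query. Then, for every $\delta>0$, every problem in
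logarithmic space, including $k$-Clique for every fixed $k$, has a
randomized $O(n^{a+\delta})$ time algorithm. Moreover, every problem
in linear space has a randomized $2^{O(\sqrt n\log n)}$ time
algorithm. This holds already for the $3$-core in graphs of maximum
degree four. It also holds for approximation within any constant
factor below two, and for algorithms that are fast only while no core
number changes. The proof encodes an arbitrary random-access
computation as a core decomposition of nearly the same size, and then
repeatedly applies the maintenance algorithm to its own memory image.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The $k$-core of a graph is its largest subgraph of minimum degree at
least $k$ \cite{seidman}, and the core number of a node is the largest
$k$ for which the node lies in the $k$-core. Core numbers are a
standard measure of cohesion in networks, in part because a single
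linear-time pass computes all of them \cite{bz}.

When the network changes, one would like to avoid repeating this pass.
Li and Yu \cite{liyu} showed that an edge update can only affect nodes
that are joined to an end-node by a path of nodes with equal core
number, and they designed an algorithm that explores only this region.
Later algorithms explore less \cite{sariyuce,order}. These algorithms
use linear space and are fast on real data. However, the region can be
the whole graph. The basic question is therefore whether \emph{any}
algorithm achieves $O(m^{1-\varepsilon})$ time per update on graphs
with $m$ edges, even if it only has to report a core number when asked
for it.

There is conditional evidence that the answer is no. Couto and
Fernandes \cite{cf} proved a lower bound of $m^{1/2-o(1)}$ per
operation under the OMv conjecture \cite{omv}, and of $m^{1-o(1)}$
under the Strong Exponential Time Hypothesis (SETH). Majewski and
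Pilipczuk \cite{mp} proved the latter bound for approximating the
largest core number. Since then, refutations have been announced for
SETH and even ETH (see \cite{openai,sh}), and for the 3SUM and APSP
hypotheses \cite{avw}. The reduction in \cite{mp} still gives a tight
bound under the Orthogonal Vectors conjecture. But that conjecture is
of the same fragile kind: it asserts that one particular exponent
cannot be lowered at all.

In this paper, we show that no such conjecture is needed for
algorithms that use near-linear space. Suppose that core numbers can
be maintained with $O(m^a)$ initialization time, for some constant
$a\ge1$, and with $O(m^{1-\varepsilon})$ amortized time per operation.
We obtain the following randomized algorithms for every $\delta>0$,
where $n$ is the input length.
\begin{itemize}
\item If the space is $m^{1+o(1)}$, then \emph{every} problem in
logarithmic space can be solved in $O(n^{a+\delta})$ time. For $a=1$,
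this gives almost-linear time for Orthogonal Vectors, for $k$-SUM and
$k$-Clique with any fixed $k$, and for every fixed Boolean first-order
query on a database.
\item If the space is $m\plog m$, then every problem in linear space
can be solved in $2^{O(\sqrt n\log n)}$ time, and satisfiability of
polynomial-size circuits with $v$ inputs can be decided in
$2^{O(\sqrt v\log v)}$ time.
\end{itemize}
Thus, in space $m\plog m$, the exponent of recomputation is optimal
under the randomized form of either $\mathrm{FPT}\ne\mathrm{W}[1]$ or
the Satisfiability Hypothesis. Both have been proposed as replacements
for ETH \cite{molter,sh}. To our knowledge, no polynomial lower bound
for core maintenance was known under either of them.

The key observation is that core maintenance can be applied to itself.
First, we turn any program that runs for $M$ steps into a graph with
$M\plog M$ nodes whose cores reveal the output of the program. A
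change of one input bit becomes a constant number of edge updates.
This step uses the simulation of random-access machines by cyclic
circuits due to Heath, Kolesnikov and Ostrovsky \cite{hko} and Heath
\cite{heath}. Second, a maintenance algorithm for this graph evaluates
the program on about $M^{\varepsilon}$ short arguments in the time of
one evaluation. This batch of evaluations, together with the memory
image of the maintenance algorithm, is again a program of size and
time about $M$, so we can repeat the process. Recursions of this type
are known for circuit satisfiability \cite{sw,williams}. Third, the
recursion needs a memory image from which \emph{every} evaluation is
fast, and an amortized bound does not provide one. We combine several
images, each trained on the arguments that are still slow, and we find
those arguments by a second recursion.

Our lower bounds are conditional. They also restrict the space, which
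the bounds of \cite{cf,mp} do not. The implications listed above are
proved without any assumption.

Section~\ref{sec:prelim} defines the problem.
Section~\ref{sec:reduction} presents the reduction and the speed-up
theorem, and Section~\ref{sec:bounds} derives the lower bounds.
Section~\ref{sec:related} reviews related work, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}
Graphs are simple and undirected, and logarithms are to base two. We
use the word RAM with words of logarithmic length and a constant
number of registers. An instruction accesses at most one memory cell,
and it is computed by a uniform Boolean circuit of size polynomial in
the word length. This covers the usual arithmetic and bitwise
instructions. A randomized program can also draw a random bit in one
step. Randomized decision algorithms err with probability at most
$1/3$.

We write $C_v$ for the core number of node $v$, and we use three
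elementary facts. Adding edges never decreases a core number. Every
node of a subgraph with minimum degree $k$ has core number at least
$k$. If the nodes can be \emph{peeled}, that is, deleted one by one,
so that each has degree at most $K$ when it is deleted, then all core
numbers are at most $K$.

To make the lower bound widely applicable, we ask very little of a
maintenance algorithm. Fix an integer $K\ge2$. The algorithm receives
a graph with $N$ nodes and a marked node $z$. It then processes edge
insertions, edge deletions and queries online. The maximum degree
never exceeds $3K-2$, so $m=O(N)$. The correct answer to a query is
\LOW{} if all core numbers equal $K$, and \HIGH{} if $C_z\ge2K-1$. In
all other cases, either answer is correct. A sequence of operations is
\emph{quiet} if all core numbers equal $K$ at all times.

\begin{definition}
\label{def:maintainer}
Let $a\ge1$ and $0<\varepsilon<1$ be constants, and let
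$\lambda(N)=N^{o(1)}$. A \emph{$(K,a,\varepsilon)$-maintainer with
overhead $\lambda$} is a randomized algorithm with two properties.
\begin{itemize}
\item On every fixed sequence of operations, each query is answered
correctly with probability at least $2/3$.
\item On every fixed quiet sequence of $r$ operations, the expected
total time, including initialization, is
$O(N^a+rN^{1-\varepsilon})$, and only the first $N\lambda(N)$ memory
cells are used.
\end{itemize}
\end{definition}

We only use sequences of polynomial length. By increasing $\lambda$,
we may assume that it is nondecreasing and that
$\lambda(N)\ge\log N$.

\begin{example}
\label{ex:maintainers}
Consider an algorithm with $m^{1+o(1)}$ space, polynomial
initialization time, and $O(m^{1-\varepsilon})$ amortized time per
operation. If it reports the core number of a given node, or just
whether the $3$-core is empty, then it gives a maintainer with $K=2$.
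In this case the maximum degree is four. If it approximates a given
core number, or the largest one, by a value in $[C,\rho C]$, where $C$
is the true value and $\rho<2$, then it gives a maintainer for any $K$
with $\rho K<2K-1$. If it has to start from the empty graph and needs
no other initialization, then we insert the initial edges one by one
and take $a=2-\varepsilon$. Finally, its update time may be multiplied
by any function of the number of core numbers that change, since this
number is zero on a quiet sequence.
\end{example}

\section{The proposed reduction}
\label{sec:reduction}
We begin by showing that core decomposition can carry out any
computation with only a polylogarithmic loss.

\begin{theorem}[core simulation theorem]
\label{thm:sim}
Fix $K\ge2$ and a deterministic program $\Pi$ with $O(\log M)$-bit
words. Given $M$, one can construct in $M\plog M$ time a graph $G$
with at least $M$ nodes and minimum degree at least $K$, a marked node
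$z$, and pairwise disjoint sets $E_{j,v}$ of $K(K-1)$ non-edges. Here
$j$ ranges over the bit positions of the first $M$ memory cells and
$v\in\{0,1\}$. The following hold.
\begin{itemize}
\item After adding all the sets $E_{j,v}$ to $G$, the maximum degree
is at most $3K-2$.
\item Let $x$ be an initial content of these cells on which $\Pi$
halts within $M$ steps and accesses no other cell. Let
$G_x=G+\bigcup_jE_{j,x_j}$. If $\Pi$ accepts $x$, then all core
numbers of $G_x$ equal $K$. Otherwise, $C_z\ge2K-1$ in $G_x$.
\end{itemize}
\end{theorem}

The proof passes through two intermediate models, cyclic circuits and
rule systems, and takes three lemmas.

\begin{definition}
A \emph{cyclic circuit} is a directed multigraph of gates and wires,
with one designated output gate $g$. A gate is an input gate, with no
incoming wire, or an AND or OR gate, with at least one. A set of gates
is \emph{closed} if it contains every AND gate whose predecessors all
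lie in the set, and every OR gate with some predecessor in the set.
Given a set $I$ of input gates that are on, the \emph{true} gates are
those in the least closed set containing $I$. The size of the circuit
is its number of gates and wires.
\end{definition}

The true gates can be listed so that each one belongs to $I$ or is
forced by earlier ones. We call such a list a \emph{derivation}. The
next lemma is a version, for cyclic circuits, of a type of reduction
that goes back to Anderson and Mayr \cite{am}; see also \cite{cf,mp}.

\begin{lemma}
\label{lem:graph}
Given a cyclic circuit, one can construct in linear time a graph $G$
of minimum degree at least $K$, a node $z$, and pairwise disjoint sets
$E_x$ of $K(K-1)$ non-edges, one for each input gate $x$, such that
$G+\bigcup_xE_x$ has maximum degree at most $3K-2$. For a set $I$ of
input gates, let $G_I=G+\bigcup_{x\notin I}E_x$. If $g$ is true for
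$I$, then all core numbers of $G_I$ equal $K$. Otherwise,
$C_z\ge2K-1$ in $G_I$.
\end{lemma}

\begin{proof}
First, we feed the output back into the circuit. Subdivide every wire
by a new OR gate whose second predecessor is $g$. Add a \emph{switch
wire} from $g$ to each input gate, and regard the input gates as AND
gates from now on. For a given $I$, omit the switch wires that enter
$I$. An AND gate without predecessors is true.

If $g$ was true for $I$, then it is still true. So all new OR gates
and all former input gates are true, and hence \emph{all} gates are
true. If $g$ was false, then the gates that were true, together with
the new OR gates on their outgoing wires, form a closed set. So $g$ is
still false. These two properties are preserved when we replace large
fan-in and fan-out by binary trees, where the switch wire of $x$ is
taken to be the wire that enters $x$. We regard gates of fan-in one as
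AND gates. Now every gate has at most two incoming and two outgoing
wires, and every OR gate has exactly two incoming wires.

Second, we replace each gate by a gadget. Let $q=2K^2$ and
$h=(2K-1)q-K$. The gadget has layers $L_0,\dots,L_{h+1}$, with
$|L_i|=K+i$ for $i\le h$ and $|L_{h+1}|=Kq$. Number the nodes of each
layer from zero. For $i\le h$, join node $j$ of $L_i$ to the nodes
\[
(jK+c)\bmod|L_{i+1}|,\qquad 0\le c<K,
\]
of $L_{i+1}$. These $K$ nodes are distinct, and the edges are spread
over $L_{i+1}$ as evenly as possible. For $i<h$ we have
$K-1\le K|L_i|/|L_{i+1}|\le K$, so each node of $L_{i+1}$ has $K-1$ or
$K$ neighbors in $L_i$. Each node of $L_{h+1}$ has exactly $2K-1$
neighbors in $L_h$.

The \emph{entries} of an AND gadget are the nodes of $L_0$. In an OR
gadget, we attach $K-1$ new pendant nodes to each node of $L_0$, and
these are the entries. A wire from $y$ to $x$ is realized by joining
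each entry of $x$ to $K-1$ nodes in the last layer of $y$. We use each
node of a last layer for at most one such edge, which is possible
because $Kq\ge2K(K-1)^2$. The set $E_x$ realizes the switch wire of
$x$, the graph $G$ consists of everything else, and $z$ is any node in
the gadget of $g$. An AND entry has degree between $K$ and $3K-2$, and
every other node has degree $2K-1$ or $2K$. This proves the degree
bounds.

Suppose that all gates are true. We peel the gadgets in the order of a
derivation. When we reach an AND gadget, its predecessors are gone, so
its entries have degree $K$. When we reach an OR gadget, one
predecessor is gone, so its entries have degree at most $1+(K-1)=K$.
After the entries, we peel the remaining layers in order. Each node
then has $K$ remaining neighbors, or at most one if it is in the last
layer. Hence all core numbers are at most $K$, and by the minimum
degree they equal $K$.

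Suppose that $g$ is false, and consider the subgraph induced by the
gadgets of the false gates. A false AND gate has a false predecessor,
so its entries have degree at least $K+(K-1)$ in this subgraph. Both
wires into a false OR gate come from false gates, so its entries have
degree $1+2(K-1)$. Every other node has at least $2K-1$ neighbors in
its own gadget. Hence $C_z\ge2K-1$.
\end{proof}

\begin{definition}
A \emph{rule system} has variables, each of which is undefined or
holds a bit string of a fixed length $\plog M$. Initially, exactly the
input variables are defined. A \emph{rule} has a positive constant
number of premise variables, a target variable that is not an input, a
guard, and a value. The guard and the value are computed from the
premises by acyclic Boolean circuits of size $\plog M$. A rule is
\emph{enabled} if its premises are defined and its guard holds.
\emph{Firing} an enabled rule with an undefined target assigns the
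value to the target. A state is \emph{final} if it is reachable by
firings and the target of every enabled rule holds the value of that
rule.
\end{definition}

When we mention no guard, the guard is always true. A constant is
produced by a rule whose premise is an arbitrary input variable.

\begin{lemma}
\label{lem:rules}
A rule system with $S$ rules and variables can be converted in
$S\plog M$ time into a cyclic circuit with a gate $[x,j,v]$ for each
variable $x$, each bit position $j$ of $x$, and each $v\in\{0,1\}$.
The input gates are those of the input variables. Turn on the input
gates that agree with the input values, and suppose that a final state
exists. Then $[x,j,v]$ is true if and only if, in that state, $x$ is
defined and its bit $j$ is $v$.
\end{lemma}

\begin{proof}
We use the double-rail encoding \cite{goldschlager}. By De Morgan's
laws, each guard and value becomes an acyclic AND/OR circuit that has
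two rails per bit, one for each of the values $0$ and $1$. For each
rule, let $e$ be the AND of rail $1$ of its guard and of
$[y,1,0]\vee[y,1,1]$ for all its premises $y$. For a non-input
variable $x$, let $[x,j,v]$ be the OR, over all rules with target $x$,
of the AND of $e$ and rail $v$ of bit $j$ of the value. If there is no
such rule, then $[x,j,v]$ is an OR gate with a single wire from
itself.

Induction along the firings shows that all gates $[x,j,v]$ prescribed
by the final state are true. For the converse, take these gates
together with the auxiliary gates that evaluate to true from them. The
auxiliary gates form an acyclic circuit, so this is well defined. If a
premise of a rule is undefined, then its gate $e$ evaluates to false.
Otherwise, its guard and value are evaluated correctly. Thus only
enabled rules contribute to a gate $[x,j,v]$, and by finality they
contribute only to prescribed gates. The set is therefore closed, and
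it contains all true gates.
\end{proof}

The next lemma is in essence due to \cite{hko,heath}. We follow their
plan, which combines read-once memory with a permutation network that
routes requests as they arrive. We give a full proof because we need
this exact form, including the construction time.

\begin{lemma}
\label{lem:ram}
For $\Pi$ and $M$ as in Theorem~\ref{thm:sim}, one can construct in
$M\plog M$ time a rule system whose input variables are the first $M$
memory cells, and which has a one-bit variable $\vr{out}$ with the
following property. If $\Pi$ halts within $M$ steps and accesses no
other cell, then there is a final state in which $\vr{out}$ holds the
answer of $\Pi$.
\end{lemma}

\begin{proof}
By adding cells with constant content, we may assume that $M=2^k$. We
may also assume that $\Pi$ makes exactly $M$ steps, idling after it
halts, and that each step reads one cell and then overwrites that
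cell, possibly with the same word.

\emph{Read-once memory.} Represent the memory by a complete binary
tree of depth $k$ whose nodes are \emph{records}. A leaf record holds
a word, and an inner record holds the indices of its two children. In
the initial tree, the leaves are the inputs and the inner records are
constants. A step reads the $k+1$ records on the path from the root to
the addressed leaf. It then creates a new copy of this path, with the
new word and with updated child indices, at $k+1$ indices reserved for
this step. In particular, the index of the root at each step is known
in advance. The records that were read are no longer in the tree, so
no record is read twice. Thus there are $Q=M(k+1)$ reads, at
\emph{distinct} indices $p_0,\dots,p_{Q-1}$. All indices have
$\nu=\lceil\log(2M+Q)\rceil$ bits.

We use a variable $\vr{rec}_p$ for each index $p$. For $0\le j\le Q$,
a variable $\vr{ctl}_j$ holds the state after $j$ reads, namely the
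registers and the records read so far in the current step. The value
of $\vr{ctl}_0$ is a constant. One rule computes $\vr{req}_j=p_j$ from
$\vr{ctl}_j$. Another computes $\vr{ctl}_{j+1}$ from $\vr{ctl}_j$ and
a variable $\vr{ans}_j$. If read $j$ is the last one of its step, then
further rules compute the new records from the same two premises. A
last rule computes $\vr{out}$ from $\vr{ctl}_Q$. It remains to deliver
$\vr{rec}_{p_j}$ to $\vr{ans}_j$ without waiting for later requests.

\emph{Routes.} For each bit string $\pi$ of length at most $\nu$,
create \emph{slots} $(\pi,j)$ for $0\le j<2^{\nu-|\pi|}$. The requests
whose indices begin with $\pi$ will occupy the slots
$(\pi,0),(\pi,1),\dots$ in order of time. There are enough slots
because the indices are distinct. Request $j$ starts in slot $j$ of
the empty string and ends in slot $(p_j,0)$.

Let $u=\nu-|\pi|\ge1$. Suppose that the request in slot $(\pi,j)$ has
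an index $p$ that begins with $\pi\beta$, where $\beta$ is a bit. It
must move to slot $(\pi\beta,r)$, where $r$ is the number of earlier
requests with prefix $\pi\beta$. To supply $r$, a variable
$\vr{cnt}_{\pi,j}$ holds the numbers of requests with prefixes $\pi0$
and $\pi1$ in the slots $(\pi,0),\dots,(\pi,j-1)$. The value of
$\vr{cnt}_{\pi,0}$ is a constant, and a rule computes
$\vr{cnt}_{\pi,j+1}$ from $\vr{cnt}_{\pi,j}$ and the index in slot
$(\pi,j)$.

Create \emph{stations} $(\pi,\beta,i,y)$ for $0\le i\le u$ and
$0\le y<2^u$. Between the two slots, the request carries the pair
$(p,r)$ through the stations $(\pi,\beta,i,y_i)$ for $i=0,\dots,u$.
Here the $i$ low-order bits of $y_i$ are those of $r$, and the other
bits are those of $j$. Thus $y_0=j$ and $y_u=r$, and $y_{i+1}$ is
determined by $y_i$ and $r$.

No two requests use the same station. Indeed, take two requests with
the same prefix $\pi\beta$, in slots $j<j'$ and with destinations
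$r<r'$. Then $0<r'-r\le j'-j$. If they met at stage $i$, we would have
$j'-j<2^i$ and $2^i\mid r'-r$, which is impossible. Hence the routes
of all requests are pairwise disjoint.

\emph{Routing rules.} Call the slots and stations \emph{places}. A
place $P$ has a variable $\vr{fw}_P$ for the request, which holds $p$
in a slot and $(p,r)$ in a station, and a variable $\vr{bw}_P$ for the
reply. For slot $j$ of the empty string, these are $\vr{req}_j$ and
$\vr{ans}_j$. A place has at most two possible successors, and
$\vr{fw}_P$ determines which one is taken. For each possible successor
$P'$ we add two rules, both with the guard that $P'$ is taken. The
first computes $\vr{fw}_{P'}$ from $\vr{fw}_P$ and, if $P$ is a slot,
from its counter. The second has premises $\vr{fw}_P$ and
$\vr{bw}_{P'}$, and copies $\vr{bw}_{P'}$ to $\vr{bw}_P$. For a last
slot $P=(p,0)$ with $|p|=\nu$, a rule with premises $\vr{fw}_P$ and
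$\vr{rec}_p$ copies $\vr{rec}_p$ to $\vr{bw}_P$.

\emph{The final state.} Fire the rules for the constants, and then
treat the reads in order of time. When request $j$ is issued, its
record exists. All earlier requests have been routed, so the counters
that it needs are defined. We can therefore fire the forward and
counter rules along its route, then the backward rules, and then the
rules that use $\vr{ans}_j$. This reproduces the run of $\Pi$ and
finally defines $\vr{out}$.

At the end, $\vr{fw}_P$ is defined exactly when $P$ lies on a route.
So a routing rule is enabled only if it belongs to a route, and a
counter rule only if its slot is occupied. All these rules have been
fired, as have all the remaining rules. Since the routes are disjoint,
no two fired rules share a target. Hence the state is final.

There are $O(\nu^22^\nu)=O(M\log^3M)$ variables and rules, and each
rule can be written down in $\plog M$ time.
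\end{proof}

\begin{example}
Let $u=3$, $j=6$ and $r=1$. In binary, the request visits the
positions $110$, $111$, $101$ and $001$. Its route depends only on the
requests that came before it. This is essential, because the next
address of the program is not known until the reply arrives.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Apply Lemmas~\ref{lem:ram}, \ref{lem:rules} and \ref{lem:graph} in
this order, with output gate $[\vr{out},1,1]$. Let $E_{j,v}$ be the
set of non-edges of the input gate that represents the value $1-v$ of
memory bit $j$. Then $G_x=G_I$, where $I$ is the set of input gates
that agree with $x$. The output gate is true for $I$ exactly when
$\Pi$ accepts $x$, and the theorem follows from
Lemma~\ref{lem:graph}.
\end{proof}

\subsection{The basic speed-up}
\label{subsec:basic}
We now use a maintainer to accelerate programs that have a lot of data
but short arguments.

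\begin{definition}
A \emph{table} for a function $F$ is a read-only array that holds the
code and data of a deterministic procedure for $F$, together with a
limit on its number of steps. The length of the array is the
\emph{size} of the table, and the limit is its \emph{time}. A table
has \emph{weight} $M$ if its size and time are at most $M$. A
\emph{partial table} for $F$ returns either $F(s)$ or $\bot$ on each
argument $s$.
\end{definition}

All tables are executed by one fixed interpreter, which keeps the
scratch memory of the procedure in a balanced search tree. A table of
weight $M$ is then executed within $M\plog M$ steps and memory cells.
A table may contain other tables and call them, at a polylogarithmic
factor in time. It may also contain a saved state of another program
and resume that program. The writes of the resumed program go to the
scratch memory, so the saved state is neither copied nor changed.

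The following theorem is our main result. We write $F^T$ for the
$T$-fold composition of $F$ with itself.

\begin{theorem}[speed-up theorem]
\label{thm:speedup}
Suppose that a $(K,a,\varepsilon)$-maintainer with overhead $\lambda$
exists. Fix $\delta>0$ and a function $\ell_0$ with
\[
\ell_0(n)\log\lambda(n^3)=o(\log^2n).
\]
Then there is a randomized algorithm that receives $n$, a table of
weight $n$ for a function $F:\{0,1\}^\ell\to\{0,1\}^\ell$ with
$\ell\le\ell_0(n)$, an argument $s$, and an integer $0\le T<2^\ell$.
It runs in $O(n^{a+\delta})$ time and outputs $F^T(s)$ with
probability $1-o(1)$.
\end{theorem}

Note that the running time does not depend on $T$. The proof takes the
rest of this section, and we first fix its notation. A maintainer
remains a maintainer when $\varepsilon$ is decreased, so we assume
that $\varepsilon\le\delta/2$. Let $n$ be sufficiently large, and put
\[
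\kappa=\lfloor\tfrac{\varepsilon}{3}\log n\rfloor,\quad
b=2^\kappa,\quad d=\lceil\ell/\kappa\rceil,\quad
\Lambda=\lambda(n^3).
\]
We pad the arguments with bits that $F$ leaves unchanged, so that
$\ell=d\kappa$. We write $\tO(X)$ for $X\Lambda^{O(1)}$. The hidden
constants depend only on the maintainer and its parameters, and never
on the table at hand. Since $\Lambda\ge\log n$ and $d=O(\log n)$, this
notation absorbs powers of $\log n$ and of $d$. By the hypotheses on
$\ell_0$ and $\lambda$, we have $d\log\Lambda=o(\log n)$, and so
\begin{equation}
\label{eq:small}
\Lambda^{O(d)}=n^{o(1)}.
\end{equation}
Every table to which we apply the lemmas below has a weight $M$ with
$n\le M\le n\Lambda^{O(d)}\le n^2$, and its arguments and values have
at most $\log^2n$ bits. We assume this in their statements. The
constructions are randomized and may fail. Their running times are
expected times, counted up to the first failure.

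\begin{lemma}
\label{lem:train}
Let $F$ have a table of weight $M$, and let $\mu$ be a distribution on
its arguments. Given $R=\lceil M^{a-1+\varepsilon}\rceil$ independent
samples from $\mu$, one can construct in $\tO(M^{a+\varepsilon})$ time
a table of size $\tO(M)$ and time $\tO(M/b)$. With probability
$1-\tO(1/b)$, it is a partial table for $F$, and the arguments on
which it returns $\bot$ have $\mu$-measure at most $1/b$.
\end{lemma}

\begin{proof}
Call a triple $y=(s,i,v)$ \emph{valid} if bit $i$ of $F(s)$ is $v$.
Let $\Pi$ be the fixed program that receives a table and a triple, and
accepts if the triple is valid. Apply Theorem~\ref{thm:sim} to $\Pi$
with the bound $M\plog M$. Add the sets $E_{j,x_j}$ for all bits of
the initial memory except those that hold the triple, and call the
resulting graph $H$. It has $N=M\plog M\le n^3$ nodes. Let $E(y)$ be
the union of the sets that correspond to the bits of $y$. It has
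$O(\log^2n)$ edges. To \emph{test} $y$ is to insert the edges of
$E(y)$, make a query, and delete these edges again.

If $y$ is invalid, then the correct answer is \HIGH. If $y$ is valid,
then all core numbers of $H+E(y)$ equal $K$. Since $H$ has minimum
degree at least $K$, the same holds for every graph between $H$ and
$H+E(y)$. Hence the correct answer is \LOW, and any sequence of tests
of valid triples is quiet.

We run $O(\log^2n)$ independent copies of the maintainer side by side
and take the majority answer. Call this combined algorithm
$\mathcal A$. On any fixed sequence, it errs on a given query with
probability at most $2^{-3\log^2n}$. Algorithm~\ref{alg:train}
constructs the table, and Algorithm~\ref{alg:lookup} is the procedure
stored in it.

\begin{algorithm}[t]
\caption{\textbf{Train}($F$, $s_1,\dots,s_R$)}
\label{alg:train}
{\small
\begin{algorithmic}[1]
\FOR{$t=1,\dots,R$}
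  \STATE Draw an output position $i_t$ uniformly at random;
  \STATE Evaluate $F(s_t)$ to get the valid triple
  $y_t=(s_t,i_t,v_t)$;
\ENDFOR
\STATE Draw $r$ uniformly from $\{0,\dots,R-1\}$;
\STATE Initialize $\mathcal A$ on $H$ and test $y_1,\dots,y_r$;
\STATE $\sigma\leftarrow$ the current state of $\mathcal A$;
\STATE $\omega\leftarrow$ a string of $\tau=\lceil M/b\rceil$ fresh
random bits;
\STATE Store $\sigma$, $\omega$, and the edge sets for the bits of a
triple;
\end{algorithmic}}
\end{algorithm}

\begin{algorithm}[t]
\caption{\textbf{Lookup}($s$)}
\label{alg:lookup}
{\small
\begin{algorithmic}[1]
\FOR{each output position $i$ and each $v\in\{0,1\}$}
  \STATE Resume $\mathcal A$ from $\sigma$ with random bits $\omega$,
  and run the test of $(s,i,v)$ for at most $\tau$ steps;
  \IF{the test finishes with answer \LOW}
    \STATE Mark $(s,i,v)$ as confirmed;
  \ENDIF
\ENDFOR
\IF{exactly one $v$ is confirmed for every $i$}
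  \STATE Return these bits;
\ENDIF
\STATE Return $\bot$;
\end{algorithmic}}
\end{algorithm}

First, we bound the costs. The training sequence is quiet, so $\sigma$
has size $\tO(M)$, and the training takes
$\tO(M^a+RM^{1-\varepsilon})=\tO(M^a)$ expected time. The $R$
evaluations of $F$ take $\tO(M^{a+\varepsilon})$ time. A lookup takes
$\tO(\tau)=\tO(M/b)$ time.

Second, we prove correctness. Fix the training sequence and an invalid
triple $y$. The string $\omega$ has the same distribution as the bits
that $\mathcal A$ would draw next. So $y$ is confirmed with
probability at most $2^{-3\log^2n}$. There are at most
$2^{2\log^2n}$ triples. Hence, with probability at least
$1-2^{-\log^2n}$, no invalid triple is confirmed. In that case
\textbf{Lookup}($s$) returns $F(s)$ if all valid triples of $s$ are
confirmed, and $\bot$ otherwise.

Third, we bound the measure of $\bot$. Let $X_t$ be the time of the
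$t$-th test when $\mathcal A$ tests all of $y_1,\dots,y_R$. By
Definition~\ref{def:maintainer} and the choice of $R$,
\[
\frac1R\sum_{t=1}^R\mathbb E[X_t]
=\tO\Bigl(\frac{M^a}{R}+M^{1-\varepsilon}\Bigr)
=\tO\Bigl(\frac{M}{b^3}\Bigr),
\]
where we used $M^\varepsilon\ge n^\varepsilon\ge b^3$. Let $y$ be a
fresh valid triple with the same distribution as $y_1$. The time
needed to test $y$ from the state $\sigma$ is distributed as
$X_{r+1}$, whose expectation is the average above. By Markov's
inequality and the error bound, $y$ is unconfirmed with probability
$\tO(b^{-2})$. We sum over the at most $\log^2n$ output positions and
find that the arguments with an unconfirmed valid triple have expected
$\mu$-measure $\tO(b^{-2})$. By Markov's inequality again, this
measure exceeds $1/b$ with probability $\tO(1/b)$.
\end{proof}

\subsection{Strategies for the slow arguments}
\label{subsec:slow}
Lemma~\ref{lem:train} leaves a $1/b$ fraction of slow arguments, and
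the whole orbit $s,F(s),F^2(s),\dots$ may consist of such arguments.
We remove them with two strategies, random grouping and retraining.

\stitle{Random grouping: }The terms of a sum can be grouped in any
way. Random groups contain few slow arguments, so a partial table is
enough for counting and sampling.

\begin{lemma}
\label{lem:count}
Let the indicator function of $U\subseteq\{0,1\}^\ell$ have a table of
weight $M$. In $M^{a+\varepsilon}\Lambda^{O(d)}$ time, and with
failure probability $\tO(1/b)$, one can compute $|U|$ and, if
$U\ne\emptyset$, construct a sampler that returns independent uniform
elements of $U$ in $M\Lambda^{O(d)}$ expected time each.
\end{lemma}

\begin{proof}
For $i=0,\dots,d$, we construct a table of weight
$M_i\le M\Lambda^{O(i)}$ for a function $S_i$ from
$\{0,1\}^{\ell-i\kappa}$ to the nonnegative integers, whose values sum
to $|U|$. Let $S_0$ be the indicator function of $U$.

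Given $S_i$ with $i<d$, apply Lemma~\ref{lem:train} with the uniform
distribution to obtain a partial table $P$ for $S_i$. Write an
argument of $S_i$ as $(j,u)$ with $j\in\{0,1\}^\kappa$. After $P$ is
fixed, draw an independent uniform string $h_j$ of length
$\ell-(i+1)\kappa$ for each of the $b$ values of $j$, and define
\begin{equation}
\label{eq:group}
S_{i+1}(u)=\sum_jS_i(j,\,u\oplus h_j).
\end{equation}
Each argument of $S_i$ occurs in exactly one of these sums, so the
total is preserved.

Fix $u$. The $b$ events $P(j,u\oplus h_j)=\bot$ are independent. Their
probabilities sum to $b$ times the fraction of arguments on which $P$
returns $\bot$, and hence to at most $1$. So the probability that at
least $k=\lceil3\log^2n\rceil$ of them occur is at most
$1/k!\le2^{-2\log^2n}$. With probability at least $1-2^{-\log^2n}$,
fewer than $k$ of them occur for every $u$.

The table for $S_{i+1}$ contains the table for $S_i$, the table $P$,
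and the strings $h_j$. It evaluates each term of (\ref{eq:group}) by
$P$, and it uses the table for $S_i$ when $P$ returns $\bot$. Its size
is $\tO(M_i)$, and its time is
\[
b\cdot\tO(M_i/b)+k\cdot\tO(M_i)=\tO(M_i).
\]
Thus $M_{i+1}=\tO(M_i)$, as required. The function $S_d$ has a single
value, which is $|U|$. Adding up over the $d$ rounds gives the stated
time and failure probability.

To sample, start at the empty argument of $S_d$. At an argument $u$ of
$S_{i+1}$, compute all terms of (\ref{eq:group}) as above, and move to
one of them with probability proportional to its value. This choice
can be made exactly by rejection sampling. The probabilities
telescope, so each element of $U$ is reached with probability $1/|U|$.
The expected time is $\sum_i\tO(M_i)=M\Lambda^{O(d)}$.
\end{proof}

\stitle{Retraining: }We can now sample the slow arguments, however
rare they are. As in boosting \cite{schapire}, we train the next table
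on the arguments where the earlier tables fail.

\begin{lemma}
\label{lem:fast}
Let a function $F$ on $\{0,1\}^\ell$ have a table of weight $M$. In
$M^{a+\varepsilon}\Lambda^{O(d)}$ time, and with failure probability
$\tO(1/b)$, one can construct a table for $F$ of size $\tO(M)$ and
time $\tO(M/b)$.
\end{lemma}

\begin{proof}
We construct partial tables $P_1,P_2,\dots$ for $F$, each of size
$\tO(M)$ and time $\tO(M/b)$. Let $U_i$ be the set of arguments on
which all of $P_1,\dots,P_i$ return $\bot$. In particular,
$|U_0|=2^\ell=b^d$.

For $i=0,\dots,d$, we proceed as follows. The indicator function of
$U_i$ has a table of weight $\tO(M)$, so we can apply
Lemma~\ref{lem:count} to it. If $U_i$ is empty, we stop. Otherwise, we
draw $R=\lceil M^{a-1+\varepsilon}\rceil$ uniform samples from $U_i$,
in $M^{a+\varepsilon}\Lambda^{O(d)}$ time. We then apply
Lemma~\ref{lem:train} to the original table for $F$ and these samples,
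and we call the result $P_{i+1}$. Unless a construction fails, we have
$|U_{i+1}|\le|U_i|/b$.

After at most $d+1$ rounds, the remaining set has size less than one,
so it is empty. The final table tries $P_1,P_2,\dots$ in turn. It does
not contain the samplers, which are discarded after use. Hence it has
size $\tO(M)$ and time $\tO(M/b)$. Adding up over the rounds gives the
stated time and failure probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speedup}]
Let $F_i=F^{b^i}$, so that $F_0=F$. Suppose that $F_i$ has a table of
weight $M_i$. Lemma~\ref{lem:fast} gives a \emph{fast} table for
$F_i$, of size $\tO(M_i)$ and time $\tO(M_i/b)$. Calling it $b$ times
in succession computes $F_{i+1}$. This is a table for $F_{i+1}$ of
weight $M_{i+1}=\tO(M_i)$.

In this way we construct fast tables for $F_0,\dots,F_{d-1}$. We have
$M_i\le n\Lambda^{O(d)}$, and the auxiliary tables in
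Lemmas~\ref{lem:count} and~\ref{lem:fast} are heavier by a factor of
at most $\Lambda^{O(d)}$. So the assumption on the weights holds
throughout. The values of the functions $S_i$ are at most $2^\ell$,
and $\ell=o(\log^2n)$, so the assumption on the lengths holds as well.
Finally, write $T=\sum_{i<d}t_ib^i$ with $0\le t_i<b$. Starting from
$s$, we apply the fast table for $F_i$ exactly $t_i$ times for each
$i$. The result is $F^T(s)$.

Every call of Lemma~\ref{lem:train} runs the maintainer with fresh
random bits, so its graph and its training sequence are independent of
those bits. The total failure probability is $\tO(1/b)=o(1)$. By
(\ref{eq:small}), the expected time up to the first failure is
$n^{a+\varepsilon+o(1)}$. We stop the algorithm after $n^{a+\delta}$
steps. Since $\varepsilon\le\delta/2$, Markov's inequality shows that
this adds $o(1)$ to the failure probability.
\end{proof}

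\section{Lower bounds}
\label{sec:bounds}
We first list the algorithms that a maintainer would yield, and then
state the resulting lower bounds.

\begin{theorem}
\label{thm:collapse}
Suppose that a $(K,a,\varepsilon)$-maintainer with overhead $\lambda$
exists, and let $\delta>0$.
\begin{enumerate}
\item Every language decidable in logarithmic space has a randomized
$O(n^{a+\delta})$ time algorithm.
\end{enumerate}
If $\lambda(N)=\plog N$, then the following also hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item Every language decidable in linear space has a randomized
$2^{O(\sqrt n\log n)}$ time algorithm.
\item Satisfiability of Boolean circuits of size $n$ with $v$ inputs
has a randomized algorithm with running time
$O(n^{a+\delta})+2^{O(\sqrt v\log v)}$.
\item $k$-Clique, with $k$ part of an input of length $n$, has a
randomized $2^{O(k^2)}n^{a+\delta}$ time algorithm.
\end{enumerate}
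\end{theorem}

\begin{proof}
(1) On a given input of length $n$, a configuration of a
logarithmic-space Turing machine has $\ell=O(\log n)$ bits. Let $F$
map each configuration to its successor, and let it fix the halting
configurations and all strings that encode no configuration. Then $F$
has a table of weight $O(n)$, which contains the input. The machine
halts within $T=2^\ell-1$ steps. Since $\log\lambda(n^3)=o(\log n)$,
Theorem~\ref{thm:speedup} applies and returns the halting
configuration.

For the other parts, we have $\log\lambda(n^3)=O(\log\log n)$, so we
may take $\ell_0(n)=c\log^2n/(\log\log n)^2$ for any constant $c$.
Given a table of weight $M$ on $\ell$-bit arguments, we regard it as a
table of weight
\[
n'=\max\bigl\{M,\lceil2^{\sqrt\ell\log\ell}\rceil\bigr\}.
\]
Then $\ell\log^2\ell\le\log^2n'$, which implies $\ell\le\ell_0(n')$
for a suitable $c$. Hence Theorem~\ref{thm:speedup} computes $F^T(s)$
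for any $T<2^\ell$ in time
\begin{equation}
\label{eq:time}
O(M^{a+\delta})+2^{O(\sqrt\ell\log\ell)}.
\end{equation}

(2) Use the successor function again, now with $\ell=O(n)$ and
$M=n^{O(1)}$.

(3) Let the argument of $F$ be an assignment $y\in\{0,1\}^v$ together
with a flag. The function $F$ sets the flag if $y$ satisfies the
circuit, and it increments $y$ modulo $2^v$. Start with the flag
unset, and apply (\ref{eq:time}) with $\ell=v+1$, $M=O(n)$ and
$T=2^v$.

(4) Proceed as in (3), where $y$ now encodes $k$ nodes and the flag is
set if they form a $k$-clique. Then $\ell=O(k\log n)$ and
$M=O(k^2n)$. We have $\sqrt\ell\log\ell=O((k\log n)^{2/3})$, and
$(k\log n)^{2/3}\le\eta\log n+k^2/\eta^2$ for every $\eta>0$. For a
sufficiently small constant $\eta$, the second term of
(\ref{eq:time}) is therefore at most $2^{O(k^2)}n$.
\end{proof}

Consider the following assumptions about randomized algorithms.
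\begin{itemize}
\item[(A)] There is no constant $c$ such that every language in
logarithmic space can be decided in $O(n^c)$ time.
\item[(B)] $k$-Clique cannot be solved in $f(k)n^{O(1)}$ time for any
computable $f$. This is the randomized form of
$\mathrm{FPT}\ne\mathrm{W}[1]$.
\item[(C)] 3-SAT with $v$ variables cannot be solved in
$2^{O(\sqrt v\log v)}$ time. This follows from the randomized form of
the Satisfiability Hypothesis \cite{stearns,sh}, which excludes time
$2^{O(v^{1-\eta})}$ for every $\eta>0$.
\item[(D)] Some language in linear space cannot be decided in
$2^{O(\sqrt n\log n)}$ time.
\end{itemize}

\begin{theorem}
\label{thm:lower}
Assume any one of (A)--(D), and let $\varepsilon>0$ and $\rho<2$ be
constants. No algorithm with $m\plog m$ space, polynomial
initialization time, and $O(m^{1-\varepsilon})$ expected amortized
time per update and query can do either of the following.
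\begin{itemize}
\item Report the core number of one fixed node, or whether the
$3$-core is empty, in graphs of maximum degree four.
\item Approximate the core number of one fixed node, or the largest
core number, within a factor of $\rho$ in graphs whose maximum degree
is a constant depending only on $\rho$.
\end{itemize}
This holds for bounded-error algorithms against an oblivious
adversary, even if the time bound is required only on sequences in
which no core number changes. Under (A), it holds for space
$m^{1+o(1)}$.
\end{theorem}

\begin{proof}
By Example~\ref{ex:maintainers}, such an algorithm gives a maintainer.
Parts (1), (4), (3) and (2) of Theorem~\ref{thm:collapse} then
contradict (A), (B), (C) and (D), respectively. For (C), note that a
3-CNF formula has $O(v^3)$ distinct clauses.
\end{proof}

The exponent is optimal, since recomputation takes linear time and
space \cite{bz}. The $3$-core cannot be replaced by the $2$-core,
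which can be maintained in polylogarithmic time \cite{cf}. For
algorithms that are initialized in linear time, as in \cite{liyu},
part (1) of Theorem~\ref{thm:collapse} needs even less than (A). It
suffices that a single problem in logarithmic space has no randomized
$O(n^{1.001})$ time algorithm.

\section{Related work}
\label{sec:related}
Cores were introduced by Seidman \cite{seidman}, and Batagelj and
Zaver\v{s}nik \cite{bz} describe the linear-time decomposition. In
\cite{liyu}, Li and Yu confine the effect of an edge update to an
induced core subgraph, and they prune this subgraph by degree bounds.
Sar{\i}y\"uce et al.\ \cite{sariyuce} develop traversal algorithms,
and Zhang et al.\ \cite{order} maintain a peeling order.
Polylogarithmic update time is possible if approximation is allowed.
Sun et al.\ \cite{sun} maintain all core numbers within a factor of
$4+\varepsilon$. As observed in \cite{mp}, the algorithm of
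Christiansen and Rotenberg \cite{cr} maintains a value between $D$ and
$2D+3$, where $D$ is the largest core number, in polylogarithmic time
when $D$ is bounded.

On the side of lower bounds, Zhang and Yu \cite{unbounded} show that
the cost of an insertion is not bounded by the size of the change, for
the restricted class of locally persistent algorithms. Anderson and
Mayr \cite{am} encode circuits by peeling in order to prove
P-completeness, including for approximation within factors below two.
Couto and Fernandes \cite{cf} and Majewski and Pilipczuk \cite{mp}
reduce dynamic evaluation of acyclic circuits to core problems, and
obtain the bounds discussed in Section~\ref{sec:intro}. Both papers
cover approximation within factors below two, and \cite{cf} also
excludes bounded algorithms under the OMv conjecture. Building on
Miltersen et al.\ \cite{msvt}, the paper \cite{cf} further shows that
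polylogarithmic update time for cores would give the same for all of
P. That argument allows a polynomial blow-up, so it does not address
update time $m^{1-\varepsilon}$.

Two lines of work supply ingredients of our proof. Heath, Kolesnikov
and Ostrovsky \cite{hko} and Heath \cite{heath} discovered that
circuits with cycles simulate random-access machines with
polylogarithmic overhead. This is indispensable here, because the
known simulations by acyclic circuits lose a polynomial factor, which
can exceed what the maintainer saves. Salamon and Wehar \cite{sw} and
Williams \cite{williams} show that essentially linear-time
satisfiability algorithms for circuits with logarithmically many
inputs improve themselves, with consequences for $k$-Clique and ETH.
Our recursion follows the same principle. The contribution of the
present paper is Theorem~\ref{thm:speedup}, which obtains
self-improvement from a dynamic graph algorithm on the word RAM. It
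accelerates sequential iteration as well as exhaustive search, and
Lemmas~\ref{lem:train}--\ref{lem:fast} allow the algorithm to be
randomized and amortized, with any polynomial initialization time.

\section{Conclusions}
\label{sec:concl}
We have shown that a core maintenance algorithm with near-linear space
and any polynomial saving over recomputation would accelerate all
computations that use little space. It would put logarithmic space
into a fixed polynomial time bound, and, in space $m\plog m$, it would
put linear space into time $2^{O(\sqrt n\log n)}$. Under any of the
assumptions (A)--(D), the practical speed of the known linear-space
algorithms therefore cannot be turned into an
$O(m^{1-\varepsilon})$ guarantee for all graphs. Two questions remain
open. The first is whether the same assumptions exclude algorithms
with arbitrary polynomial space, for which our recursion grows too
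fast. The second is whether a polynomial lower bound can be proved
without any assumption.

\end{document}
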